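\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\newcommand{\prob}{\textsc{1-Edge Contraction($\gamma_t$)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\title{A short proof of the dichotomy for blocking\\ total dominating sets with one edge contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galby, Mann and Ries determined, for every graph $H$, the complexity of deciding whether one edge contraction lowers the total domination number of an $H$-free graph. We give a short, self-contained proof of their dichotomy. The main case, that of $(P_4+kP_3)$-free graphs, is settled by four exchange arguments. The claw-free case becomes a counting argument in line graphs.
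\end{abstract}

\section{Introduction}

Can the total domination number of a given graph be lowered by contracting just one edge? Questions of this kind, in which a few modifications must decrease a graph parameter, are known as \emph{blocker problems}; see \cite{DPPR} for the chromatic, clique and independence numbers, and \cite{GLR} for the domination number. Galby, Mann and Ries \cite{GMR} classified the complexity of the question above on $H$-free graphs. Our purpose is to give a much shorter proof of their theorem.

A \emph{total dominating set} (\emph{TD set}) of a graph $G$ is a set of vertices that contains a neighbor of every vertex of $G$. The least size of a TD set is denoted by $\gamma_t(G)$. For an edge $uv$, the graph $G/uv$ arises by merging $u$ and $v$ into one vertex, adjacent to all other neighbors of $u$ and of $v$.

\begin{center}
\fbox{\begin{minipage}{.92\textwidth}
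\prob\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & A connected graph $G$ with at least three vertices.\\
\textit{Question:} & Is $\gamma_t(G/e)<\gamma_t(G)$ for some edge $e$ of $G$?
\end{tabular}
\end{minipage}}
\end{center}

The condition on the number of vertices only ensures that $\gamma_t(G/e)$ is defined. Huang and Xu characterized the \yes-instances.

\begin{theorem}[\cite{HX}]\label{thm:HX}
An instance $G$ of \prob{} is a \yes-instance if and only if some minimum TD set of $G$ contains a (not necessarily induced) $P_3$.
\end{theorem}

Dichotomies on $H$-free graphs are known for the analogous problems for the domination number \cite{GLR,GMRnote} and the semitotal domination number \cite{GLMR}, and for deciding whether exactly two contractions are needed to lower $\gamma_t$ \cite{Galby}. The one we reprove is the following.

\begin{theorem}[\cite{GMR}]\label{thm:main}
If $H$ is an induced subgraph of $P_5+tK_1$ or of $P_4+qP_3+pK_2+tK_1$ for some $q,p,t\geq 0$, then \prob{} can be solved in polynomial time on $H$-free graphs. For every other graph $H$, it is $\NP$-hard or $\coNP$-hard on $H$-free graphs, and so has no polynomial-time algorithm unless $\mathsf{P}=\NP$.
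\end{theorem}

The only earlier proof we know is that of \cite{GMR}, whose statements we cite by their numbers in the arXiv version. Ours is simpler in three main places.
\begin{itemize}
\item For $(P_4+kP_3)$-free graphs, four claims replace fourteen. One argument about minimal subsets of a TD set replaces the analysis of edge types in \cite[Claims 11--14]{GMR}. We also work with maximal cliques in place of the ``regular cliques'' of \cite{GMR}. We then need not distinguish cliques by whether their neighborhoods are $P_4$-free, and two short claims replace \cite[Claims 15--20]{GMR}. The algorithm enumerates sets of size $O(k^2)$ rather than $O(k^4)$.
\item For claw-free graphs, \cite{GMR} uses gadgets with 34 vertices per variable and 24 per clause. We attach a pendant edge to each vertex of a graph and take the line graph.
\item For graphs without short cycles, we reuse the reduction for $2P_4$-free graphs, so the subdivision lemma \cite[Lemma 7]{GMR} is not needed. This gives $\coNP$-hardness where \cite{GMR} gives $\NP$-hardness; either suffices for Theorem~\ref{thm:main}.
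\end{itemize}

Several ideas are borrowed. The constructions behind Theorem~\ref{thm:P6} and Lemma~\ref{lem:sat} are small variations of those in \cite{GMR}, and Theorem~\ref{thm:P5} shortens the argument given there. The plan for $(P_4+kP_3)$-free graphs is also from \cite{GMR}: move most of a minimum TD set into cliques that are far apart, and find the rest by brute force. In particular, Claim~\ref{clm:solve} condenses \cite[Claims 8 and 9]{GMR} and the last steps of their algorithm. The exchange in Claim~\ref{clm:far} was used for ordinary domination by the same authors in \cite{GMRnote}. All of these steps are proved below. We quote only a classical fact about $P_4$-free graphs and the $\NP$-completeness of three standard problems.

Section~\ref{sec:prelim} fixes notation. The reductions are in Section~\ref{sec:hard} and the algorithms in Section~\ref{sec:alg}. Section~\ref{sec:proof} derives Theorem~\ref{thm:main}, and Section~\ref{sec:concl} contains closing remarks.

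\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $P_n$ for the path on $n$ vertices, $G+H$ for a disjoint union and $kG$ for $k$ disjoint copies of $G$. The \emph{claw} is $K_{1,3}$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices with a neighbor in $S$, let $N[S]=S\cup N(S)$ and let $\partial S=N[S]\setminus S$. We say that $S$ \emph{dominates} $U$ if $U\subseteq N(S)$. Thus a vertex does not dominate itself, and a clique is maximal exactly when no single vertex dominates it. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

A set \emph{contains a $P_3$} if one of its vertices has two neighbors in it. A TD set $D$ that contains no $P_3$ induces a disjoint union of edges, which we call the \emph{edges of $D$}. We use Theorem~\ref{thm:HX} throughout without further mention, and include a proof for completeness.

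\begin{proof}[Proof of Theorem~\ref{thm:HX}]
Write $z$ for the new vertex of $G/uv$. If a minimum TD set $D$ contains a path $uvw$, then $(D\setminus\{u,v\})\cup\{z\}$ is a smaller TD set of $G/uv$.

Conversely, let $D'$ be a TD set of $G/uv$ with $|D'|<\gamma_t(G)$. Let $w\in D'$ be a neighbor of $z$, say with $wu\in E(G)$. If $z\in D'$, put $D=(D'\setminus\{z\})\cup\{u,v\}$; then $u$ has two neighbors in $D$. Otherwise put $D=D'\cup\{u\}$; then $w$ has two neighbors in $D$. In both cases $D$ is a TD set of $G$ of size $|D'|+1\leq\gamma_t(G)$.
\end{proof}

Seinsche \cite{Seinsche} proved that a connected $P_4$-free graph with at least two vertices has a disconnected complement. Two vertices from different components of the complement form a TD set, which gives the following.

\begin{lemma}\label{lem:cograph}
In a connected $P_4$-free graph with at least two vertices, every vertex belongs to a TD set of size two.
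\end{lemma}

We reduce from \textsc{Vertex Cover} and \textsc{3-Sat} \cite{GJ}, and from \textsc{$P_3$-Factor} \cite{KH}, all of which are $\NP$-complete. The last asks whether a graph has a spanning subgraph whose components are all isomorphic to $P_3$.

\section{Hardness results}\label{sec:hard}

Three constructions cover all the hard cases.

\begin{theorem}\label{thm:P6}
On graphs that are both $P_6$-free and $(P_5+P_2)$-free, \prob{} is $\NP$-hard.
\end{theorem}

\begin{proof}
Let $(F,\ell)$ be an instance of \textsc{Vertex Cover}. After adding three or four isolated edges to $F$ and raising $\ell$ by the same number, we may assume that $\ell$ is even and positive, and that every vertex cover has at least three vertices.

The graph $G$ consists of a clique on $V_0=V(F)$, disjoint copies $V_1,\dots,V_\ell$ of the set $E(F)$, and a set $X=\{x_1,\dots,x_\ell\}$. Join each copy of an edge of $F$ to its two ends in $V_0$, join each $x_i$ to all of $V_0\cup V_i$, and add the edges $x_1x_2,x_3x_4,\dots,x_{\ell-1}x_\ell$.

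The set $X$ is a TD set with no $P_3$, and every vertex cover of $F$ is a TD set with a $P_3$. A TD set that misses some $x_i$ contains a vertex cover of $F$, since it dominates $V_i$. Hence the minimum TD sets are the smallest sets among $X$ and the vertex covers. So $G$ is a \yes-instance if and only if $F$ has a vertex cover of size at most $\ell$.

In $P_6$ and in $P_5+P_2$, every vertex has two adjacent non-neighbors. The non-neighbors of a vertex of $V_0$ form an independent set, so an induced copy of either graph would lie in $G-V_0$. But $G-V_0$ is a disjoint union of double stars and has no $P_5$.
\end{proof}

Let $\Phi$ be a CNF formula with nonempty clauses. The graph $G_\Phi$ has, for each variable $x$, a star $S_x$ with center $u_x$ and leaves $v_x,x,\bar x$. It also has one vertex for each clause, adjacent to the literals of that clause. Let $G'_\Phi$ be obtained from $G_\Phi$ by making the clause vertices pairwise adjacent.

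Adding a new variable $z$ and the clauses $z\vee x$, for all old variables $x$, preserves satisfiability and makes $G_\Phi$ connected. We may therefore consider only formulas for which $G_\Phi$ is connected.

\begin{lemma}\label{lem:sat}
Let $G\in\{G_\Phi,G'_\Phi\}$. Then $G$ is a \no-instance if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
To dominate $v_x$ and $u_x$, every TD set contains $u_x$ and a leaf of $S_x$. If $\Phi$ is satisfiable, the centers and the true literals form a TD set. Every minimum TD set then consists of exactly one edge from each star, and contains no $P_3$.

Conversely, let $G$ be a \no-instance and $D$ a minimum TD set. As $D$ contains no $P_3$, it has exactly one leaf in each star. Suppose that $D$ contains a clause vertex $c$. If $G=G_\Phi$, then $c$, a neighbor of $c$ in $D$ and the center of that neighbor's star form a $P_3$. If $G=G'_\Phi$, take a literal $\lambda$ of $c$, say in $S_x$, and replace the leaf of $S_x$ in $D$ by $\lambda$. Since $c$ dominates the other clause vertices, the result is a minimum TD set, and it contains the path $c\lambda u_x$. Both cases are impossible. So every clause is dominated by a literal in $D$, and making these literals true satisfies $\Phi$.
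\end{proof}

\begin{theorem}\label{thm:sat}
\prob{} is $\coNP$-hard on $2P_4$-free graphs and, for each fixed $g\geq3$, on graphs with no cycle of length at most $g$.
\end{theorem}

\begin{proof}
Every $P_4$ in $G'_\Phi$ meets the clique of clause vertices, so $G'_\Phi$ is $2P_4$-free and Lemma~\ref{lem:sat} gives the first statement.

For the second, we use the standard chain of implications. For each occurrence of a literal $\lambda$ in a clause $c$ of $\Phi$, take new variables $z_1,\dots,z_g$, replace that occurrence by $z_1$, and add the clauses $\bar z_1\vee z_2,\ \dots,\ \bar z_{g-1}\vee z_g,\ \bar z_g\vee\lambda$. This preserves satisfiability, since $z_1$ implies $\lambda$ and all $z_i$ may be given the value of $\lambda$. In $G_\Phi$, it subdivides the edge $c\lambda$ with $4g$ vertices and attaches some leaves. Every cycle of $G_\Phi$ uses such an edge, so the new graph has no cycle of length at most $g$. Lemma~\ref{lem:sat} applies again.
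\end{proof}

The last reduction rests on the link between $P_3$-packings and edge covers whose components have at least two edges, which was studied by Fernau and Manlove \cite{FM}.

\begin{theorem}\label{thm:claw}
On line graphs, and hence on claw-free graphs, \prob{} is $\coNP$-hard.
\end{theorem}

\begin{proof}
Let $F$ be an instance of \textsc{$P_3$-Factor}. We may assume that $F$ is connected and has at least three vertices: add a path $z_1z_2z_3$ and join $z_3$ to all old vertices. The answer does not change, as the new path is the only $P_3$ through $z_1$. Let $F^+$ be obtained by attaching a pendant edge $vv^+$ at every vertex $v$ of $F$, and let $G$ be the line graph of $F^+$.

View a set $D\subseteq V(G)$ as the subgraph of $F^+$ formed by its edges. Because of the pendant edges, $D$ is a TD set if and only if it covers $V(F)$ and each of its components has at least two edges. It contains a $P_3$ of $G$ if and only if some component has at least three edges.

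A component with $s\geq2$ edges has at most $s+1\leq 3s/2$ vertices, and the second inequality is strict for $s>2$. So every TD set has size at least $2|V(F)|/3$, and one of exactly this size contains no $P_3$ of $G$. A $P_3$-factor of $F$ is a TD set of this size. Hence $G$ is a \no-instance if $F$ has a $P_3$-factor.

Conversely, let $G$ be a \no-instance and $D$ a minimum TD set. Each component of $D$ is a path with two edges. Suppose that one of them, $v^+vw$, uses a pendant edge. As $F$ is connected, some edge $e$ of $F$ joins $v$ or $w$ to a third vertex, which lies in another component of $D$. Replacing $vv^+$ by $e$ gives a minimum TD set with a component of four edges, a contradiction. So $D$ uses no pendant edge and is a $P_3$-factor of $F$.
\end{proof}

\section{Algorithms}\label{sec:alg}

Both algorithms look for a structure that every \no-instance must have. If it is absent they answer \yes, and otherwise they finish by brute force.

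\begin{theorem}\label{thm:P5}
For each fixed $t\geq0$, \prob{} has a polynomial-time algorithm on $(P_5+tK_1)$-free graphs.
\end{theorem}

\begin{proof}
It suffices to show that every $(P_5+tK_1)$-free \no-instance $G$ has $\gamma_t(G)\leq 2t+3$. We can then list all TD sets of at most that size, and answer \yes{} exactly when the list is empty or one of its smallest members contains a $P_3$.

If $P\subseteq V(G)$ induces a $P_5$, let $I$ be a maximal independent set of $G-N[P]$. Then $|I|\leq t-1$, and $P\cup I$ together with one neighbor of each vertex of $I$ is a TD set of size at most $2t+3$.

Now let $G$ be $P_5$-free, and suppose that $\gamma_t(G)>2$. Choose a minimum TD set $D$ and distinct edges $xy$, $x'y'$ of $D$ so that the distance between $x$ and $x'$ is as small as possible. This distance is two or three. Let $a$ and $a'$ be the neighbors of $x$ and $x'$, respectively, on a shortest path between them.

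Since $a$ is closer to $x'$ than $x$ is, our choice implies that $a\neq y$ and that $(D\setminus\{y\})\cup\{a\}$ is not a TD set. Let $p$ be a vertex with no neighbor in this set. Then $xyp$ is an induced path, and $a$ is adjacent to $x$ but not to $p$. So this path has an edge $uv$ with $a$ adjacent to $u$ but not to $v$. Define $p',u',v'$ in the same way from $x',y',a'$.

The paths $xyp$ and $x'y'p'$ are anticomplete: the only possible edge between them is $pp'$, and it would make $xypp'y'$ an induced $P_5$. If $a=a'$, then $vuau'v'$ is an induced $P_5$. Otherwise the distance is three, so $a$ is not adjacent to $x'$, and $a'$ is adjacent to neither $x$ nor $y$. Then $xypa'x'$ is an induced $P_5$ if $p$ is adjacent to $a'$, and $vuaa'x'$ is one if not. This contradiction shows that $\gamma_t(G)=2$.
\end{proof}

\begin{theorem}\label{thm:P4}
For each fixed $k\geq1$, \prob{} can be solved in time $n^{O(k^2)}$ on $(P_4+kP_3)$-free graphs with $n$ vertices.
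\end{theorem}

\begin{proof}
Let $G$ be a $(P_4+kP_3)$-free instance. If $G$ is $P_4$-free, then $\gamma_t(G)=2$ by Lemma~\ref{lem:cograph} and the answer is \no. Otherwise, let $A\subseteq V(G)$ induce $P_4+hP_3$ with $h$ as large as possible, and put $C=V(G)\setminus N[A]$. Then
\[
|A|\leq 3k+1\qquad\text{and}\qquad A\text{ dominates }V(G)\setminus C.
\]
By the choice of $h$, the graph $G[C]$ is $P_3$-free, so its components are cliques. Let $\K$ be the family of these cliques.

Call a family of cliques \emph{scattered} if its members are maximal cliques of $G$ and their closed neighborhoods are pairwise anticomplete. Claims~\ref{clm:inner}--\ref{clm:far} show that a \no-instance has a minimum TD set lying in a scattered subfamily of $\K$, apart from $O(k^2)$ vertices. Claim~\ref{clm:solve} shows how to use such a family.

In Claims~\ref{clm:inner}--\ref{clm:far}, we assume that $G$ is a \no-instance, and $D$ is a minimum TD set with $|D\cap C|$ as large as possible. An edge of $D$ is \emph{inner} if both its ends are in $C$, and \emph{outer} otherwise.

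\begin{claim}\label{clm:inner}
$D$ has fewer than $(k+1)(6k+3)$ outer edges.
\end{claim}

\begin{claimproof}
Put $m=6k+3$ and suppose that there are at least $(k+1)m$ outer edges. We construct pairwise anticomplete sets $Q_0,\dots,Q_k$ such that $Q_0$ induces a $P_4$ and each of the others induces a $P_3$, which is a contradiction. Each $Q_j$ will also be anticomplete to all but at most $m$ edges of $D$.

Let $0\leq j\leq k$, suppose that $Q_0,\dots,Q_{j-1}$ have been constructed, and put $Z=A\cup Q_0\cup\dots\cup Q_{j-1}$. Then $|Z|\leq 2(3k+1)=m-1$. Let $T\subseteq D$ be inclusion-minimal such that $Z\cup T$ is a TD set. Since $D$ is minimum, $|D\setminus T|\leq|Z|$, so at most $m-1$ edges of $D$ are not contained in $T$. As $(m-1)+jm<(k+1)m$, some outer edge $xy$ is contained in $T$ and is anticomplete to $Q_0,\dots,Q_{j-1}$. Say $x\notin C$.

By the minimality of $T$, there are vertices $x^*,y^*\notin N(Z)$ with
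\[
N(x^*)\cap T=\{x\}\qquad\text{and}\qquad N(y^*)\cap T=\{y\}.
\]
Both lie in $C$, because $A\subseteq Z$. In particular $y^*\neq x$, so $xyy^*$ is an induced $P_3$, and it is anticomplete to $Q_0,\dots,Q_{j-1}$. No neighbor of $x$ or $y$ lies in $D\setminus\{x,y\}$, so $\{x,y,x^*,y^*\}$ is anticomplete to $T\setminus\{x,y\}$. The latter set contains all but at most $m$ edges of $D$. Hence, if $j\geq1$, we can take $Q_j=\{x,y,y^*\}$.

If $j=0$, we need an induced $P_4$ that is anticomplete to $T\setminus\{x,y\}$. If $x^*$ and $y^*$ are nonadjacent, take $x^*xyy^*$. If they are adjacent, consider $(D\setminus\{x,y\})\cup\{x^*,y^*\}$. This set has the same size as $D$ and more vertices in $C$, so it is not a TD set. Let $v$ be a vertex with no neighbor in it. Then $v$ is adjacent to $x$ or to $y$, and accordingly $vxx^*y^*$ or $vyy^*x^*$ is the required path.
\end{claimproof}

Let $\K_0$ consist of the cliques of $\K$ that contain an inner edge. As $D$ contains no $P_3$, we have $|D\cap K|=2$ for each $K\in\K_0$.

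\begin{claim}\label{clm:disjoint}
By discarding at most $6k+2$ members of $\K_0$, we obtain a family $\K_1$ of maximal cliques of $G$ with pairwise disjoint closed neighborhoods.
\end{claim}

\begin{claimproof}
As long as possible, discard either one clique that is not maximal in $G$, or two cliques whose closed neighborhoods share a vertex $b$. In the first case, one vertex dominates the clique. In the second, three vertices dominate both cliques, namely $b$ and one neighbor of $b$ in each. Either way, this is one vertex fewer than $D$ has in the cliques concerned.

Suppose that there are $s$ steps. Replace the vertices of $D$ in all discarded cliques by these dominating vertices, and add $A$. The result is a TD set: $A$ dominates $V(G)\setminus C$, and the other cliques of $\K$ have no neighbor among the removed vertices. Its size is at most $|D|-s+|A|$, so $s\leq|A|\leq3k+1$.
\end{claimproof}

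Whenever we have a family of maximal cliques with pairwise disjoint closed neighborhoods, we use the following notation. For a member $K$ and a vertex $b\in\partial K$, fix a neighbor $b'\in K$ and a non-neighbor $b''\in K$ of $b$; the latter exists because $K$ is maximal. Then $bb'b''$ is an induced $P_3$, the pair $\{b,b'\}$ dominates $K$, and neither $b'$ nor $b''$ has a neighbor outside $N[K]$.

\begin{claim}\label{clm:far}
By discarding at most $k(k+1)$ members of $\K_1$, we obtain a scattered family $\K_2$.
\end{claim}

\begin{claimproof}
A \emph{block} of a family $\mathcal L\subseteq\K_1$ is a set $B\subseteq\bigcup_{K\in\mathcal L}\partial K$ that has at most one vertex in each $\partial K$ and spans exactly one edge. It \emph{uses} the cliques $K$ with $B\cap\partial K\neq\varnothing$. If $uv$ is the edge of $B$, then $u'uvv'$ and the paths $bb'b''$ for $b\in B\setminus\{u,v\}$ form an induced $P_4+(|B|-2)P_3$. Hence $2\leq|B|\leq k+1$.

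Starting from $\K_1$, repeatedly choose a largest block of the current family and discard the cliques it uses. When no block is left, no edge joins two of the remaining sets $\partial K$, so the remaining family is scattered. The sizes of the chosen blocks do not increase. It suffices to show that they strictly decrease, since there are then at most $k$ rounds.

Suppose that two consecutive blocks $B_1,B_2$ have the same size. Both are then largest blocks of the family from which $B_1$ was chosen, and no clique is used by both. If $K$ is used by one of them, then every vertex of $\partial K$ has a neighbor in the other, since it could otherwise be added to that other block.

For each $b\in B_1\cup B_2$, say $b\in\partial K$, replace the two vertices of $D\cap K$ by $b$ and $b'$. The new vertices dominate both $K$ and $\partial K$ for every used clique $K$, so they dominate every neighbor of a removed vertex. We thus obtain a minimum TD set. It contains the path $u'uv$, where $uv$ is the edge of $B_1$, a contradiction.
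\end{claimproof}

For $S\subseteq V(G)$, let $\K(S)$ be the family of cliques of $\K$ that $S$ does not dominate, and put $f(k)=16(k+1)^2$. The set $S=D\setminus\bigcup_{K\in\K_2}K$ dominates every clique of $\K\setminus\K_2$, so $\K(S)\subseteq\K_2$. By Claims~\ref{clm:inner}--\ref{clm:far},
\[
|S|\leq 2\bigl((k+1)(6k+3)+(6k+2)+k(k+1)\bigr)\leq f(k).
\]
We have proved the following.
\begin{equation}\label{eq:structure}
\text{If $G$ is a \no-instance, then $\K(S)$ is scattered for some $S$ with $|S|\leq f(k)$.}
\end{equation}
From now on, $G$ may be a \yes-instance or a \no-instance.

\begin{claim}\label{clm:solve}
Given a scattered family $\{K_1,\dots,K_r\}$ with $r>k$, we can find in polynomial time a set $M$ of $2r$ vertices with the following property. For every minimum TD set $D$, there is a minimum TD set $D'\supseteq M$ that contains a $P_3$ if $D$ does.
\end{claim}

\begin{claimproof}
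Put $X_i=N[K_i]$ and $X=X_1\cup\dots\cup X_r$. Since $G$ is connected and $r\geq 2$, we can choose $b_i\in\partial K_i$ for each $i$. The sets $X_i$ are pairwise anticomplete and each contains the induced path $b_ib_i'b_i''$. As $r>k$, each of the connected graphs $G[X_i]$ is therefore $P_4$-free. By Lemma~\ref{lem:cograph}, there is $a_i\in X_i$ such that $\{a_i,b_i\}$ dominates $X_i$. Let $M=\{a_1,b_1,\dots,a_r,b_r\}$.

Suppose that a vertex $v\notin X$ has a neighbor $b\in X_i$. Then $b\in\partial K_i$, and $vbb'b''$ is an induced $P_4$. This path cannot be anticomplete to all the paths $b_jb_j'b_j''$ with $j\neq i$, so $v$ is adjacent to some $b_j$. Hence $M$ dominates $N[X]$, and $D'=(D\setminus X)\cup M$ is a TD set.

No single vertex dominates the maximal clique $K_i$, so $|D\cap X_i|\geq2$ for every $i$. It follows that $D'$ is minimum and that $|D\cap X_i|=2$ for every $i$. In particular, no $P_3$ of $D$ lies inside $X$. A $P_3$ of $D$ that avoids $X$ is also in $D'$. Any other $P_3$ of $D$ has a vertex $v\notin X$ with a neighbor in $X$, and then $D'$ contains a path $vb_ja_j$.
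\end{claimproof}

With $A$ and $\K$ computed, the algorithm runs as follows.
\begin{enumerate}
\item Search for a set $S$ with $|S|\leq f(k)$ such that $\K(S)$ is scattered. If there is none, answer \yes.
\item Let $r=|\K(S)|$. If $r>k$, let $M$ be the set given by Claim~\ref{clm:solve} for $\K(S)$. Otherwise, let $M=\varnothing$.
\item List all TD sets that consist of $M$ and at most $f(k)+5k+1$ further vertices. Answer \yes{} if one of the smallest listed sets contains a $P_3$, and \no{} otherwise.
\end{enumerate}

Step 1 is correct by \eqref{eq:structure}. Each clique of $\K(S)$ is dominated by one of its vertices together with a neighbor of that vertex, and $A\cup S$ dominates the rest of $G$. Hence
\[
\gamma_t(G)\leq|A|+|S|+2r\leq(3k+1)+f(k)+(|M|+2k).
\]
So Step 3 lists every minimum TD set that contains $M$. By Claim~\ref{clm:solve}, or trivially if $M=\varnothing$, such sets exist, and one of them contains a $P_3$ if and only if $G$ is a \yes-instance. The answer is therefore correct. Finding $A$ and carrying out the three steps takes time $n^{O(k^2)}$.
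\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $H$ is an induced subgraph of $H'$, then every $H$-free graph is $H'$-free. Moreover, $P_4+qP_3+pK_2+tK_1$ is an induced subgraph of $P_4+kP_3$ for $k\geq q+p+t$. The polynomial cases thus follow from Theorems~\ref{thm:P5} and~\ref{thm:P4}.

Let $H$ be any other graph. If $H$ has a cycle, apply Theorem~\ref{thm:sat} with $g=|V(H)|$. If $H$ is a forest with a vertex of degree at least three, then it has an induced claw and Theorem~\ref{thm:claw} applies.

It remains to treat a disjoint union of paths. A longest component has at least four vertices, as otherwise $H$ is an induced subgraph of some $P_4+qP_3$.
\begin{itemize}
\item If it has exactly four vertices, then for the same reason a second component has four vertices. So $H$ has an induced $2P_4$ and Theorem~\ref{thm:sat} applies.
\item If it has exactly five vertices, then another component has an edge, since $H$ is not of the form $P_5+tK_1$. So $H$ has an induced $P_5+P_2$ and Theorem~\ref{thm:P6} applies.
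\item If it has at least six vertices, then $H$ has an induced $P_6$ and Theorem~\ref{thm:P6} applies.
\end{itemize}
In every case the problem is $\NP$-hard or $\coNP$-hard on $H$-free graphs. \qed

\section{Conclusion}\label{sec:concl}

We have derived the dichotomy of Galby, Mann and Ries from three constructions and a few exchange arguments. The proof also shows that the problem is hard already on line graphs, and it brings the exponent for $(P_4+kP_3)$-free graphs down to $O(k^2)$. We do not know whether an exponent linear in $k$ is possible. It would also be interesting to see whether the argument of Claim~\ref{clm:inner} shortens the proofs of the related dichotomies in \cite{Galby,GLMR}.

\end{document}
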